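\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{A short proof of the Menger-type theorem for two distant paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for any two sets $X,Y$ of vertices of a graph, either two $X-Y$ paths are at distance at least $d$, or one ball of radius $24d$ meets all $X-Y$ paths. Albrechtsen, Huynh, Jacobs, Knappe and Wollan proved this with radius $129d$. We read both paths off a family of walks that minimises a single cost function.
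\end{abstract}

\section{Introduction}

Throughout, graphs are simple and non-empty. They need not be finite.

Let $X$ and $Y$ be sets of vertices of a graph $G$. By an \emph{$X-Y$ path} we mean a path, possibly with only one vertex, that starts in $X$, finishes in $Y$, and whose interior avoids $X\cup Y$. For vertices or subgraphs $F,F'$ of $G$, we write $\dist_G(F,F')$ for the least number of edges in a path from $F$ to $F'$. The \emph{ball} $B_G(F,r)$ consists of the vertices at distance at most $r$ from $F$.

By Menger's theorem~\cite{Menger}, if $G$ has no two disjoint $X-Y$ paths, then one vertex meets all $X-Y$ paths. Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{AHJKW} showed that one may ask for the two paths to form an induced subgraph, provided that the vertex is replaced by a ball of bounded radius. We reprove their result with a smaller radius.

\begin{theorem}\label{thm:induced}
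Let $G$ be a graph and $X,Y\subseteq V(G)$. If no ball $B_G(z,48)$ with $z\in V(G)$ meets all $X-Y$ paths, then $G$ has two disjoint $X-Y$ paths whose union is an induced subgraph.
\end{theorem}

To obtain Theorem~\ref{thm:induced}, apply the next theorem with $d=2$ and shorten each of the two paths along chords for as long as possible.

\begin{theorem}\label{thm:main}
Let $G$ be a graph, let $X,Y\subseteq V(G)$, and let $d\ge1$ be an integer. If no ball $B_G(z,24d)$ with $z\in V(G)$ meets all $X-Y$ paths, then $G$ has two disjoint $X-Y$ paths $P_1,P_2$ with $\dist_G(P_1,P_2)\ge d$.
\end{theorem}

With $129$ in place of $24$, this is the main theorem of~\cite{AHJKW}, where it is also shown that the constant cannot be less than $3/2$. Georgakopoulos and Papasoglu~\cite{GP} found it independently, with constant $272$. Nguyen, Scott and Seymour~\cite{NSS} disproved the analogous statement for three paths. They also gave the simplest earlier proof for two paths that we know of; it gives radius $161$ for $d=3$, and the general case follows by passing to a power of $G$.

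As Albrechtsen~\cite[Section~3]{A} points out, these three proofs share one strategy. They delete a ball around a shortest $X-Y$ path $P$, select some of the remaining components according to the intervals of $P$ that they span, and route the two paths alternately along $P$ and through these components. The difficulty is that selected components may be close to each other, and joining them by short paths may create new close pairs. This is what the fruit trees and orchards of~\cite{AHJKW}, and the joints and supercomponents of~\cite{NSS}, have to control.

Our proof has no such joining stage, and no separate selection of intervals. We put a price on each walk that jumps over a part of $P$, charge a penalty for the parts of $P$ that are not jumped over, and take a cheapest family of walks. Everything we need then follows from the fact that the cost cannot be lowered by adding a walk, deleting one, splitting one, or uncrossing two.

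Several ingredients are borrowed. The path $P$, the ball around it, and the way a walk is found in Claim~\ref{cl:add} come from~\cite{AHJKW,GP,NSS}; the word `bridge' is used for a related notion in~\cite{GP}. The arrangement of intervals in Section~\ref{sec:intervals} is essentially that of~\cite[3.3]{NSS}, and alternating along overlapping detours is a classical argument going back to Dirac~\cite{Dirac}. Paying a penalty for what is left out is the usual prize-collecting device of combinatorial optimisation (see~\cite{Balas}). What is new is the cost function and its use to keep the walks apart. We rely on no earlier result.

Two conventions remain. We write $[t]=\{1,\dots,t\}$, and $uPv$ for the subpath of a path $P$ between $u$ and $v$. Intervals are intervals of real numbers with integer ends, and $(\alpha,\beta)$ and $[\alpha,\beta]$ are empty if $\alpha>\beta$.

\section{Staggered systems of intervals}\label{sec:intervals}

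This section records the pattern along which the two paths will be routed; Figure~\ref{fig} shows an example.

\begin{definition}
Let $\ell,t\ge1$ be integers. A sequence of intervals $([a_i,b_i])_{i\in[t]}$ is \emph{$\ell$-staggered} if
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item\label{S1} $b_i\ge a_i+3\ell$ for $1\le i\le t$,
\item\label{S2} $a_{i+1}\ge a_i+2\ell$ for $1\le i<t$, and $b_i\ge b_{i-1}+2\ell$ for $1<i\le t$,
\item\label{S3} $a_{i+1}\ge b_{i-1}-\ell$ for $1<i<t$, and
\item\label{S4} $b_i\ge a_{i+1}+\ell$ for $1\le i<t$.
\end{enumerate}
Given such a sequence, put $b_0:=a_1+\ell$ and $a_{t+1}:=b_t-\ell$. Its \emph{links} are $J_0:=\{a_1\}$, $J_{t+1}:=\{b_t\}$ and, for $i\in[t]$, the closed interval $J_i$ whose ends are $b_{i-1}$ and $a_{i+1}$, in whichever order they occur.
\end{definition}

Thus $a_i\in J_{i-1}$ and $b_i\in J_{i+1}$ for every $i\in[t]$.

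\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.8]
\draw[gray] (-0.6,0)--(15.6,0);
\draw[teal,thick] (0,0) .. controls (0.6,2) and (4.4,2) .. (5,0);
\draw[teal,thick] (6.5,0) .. controls (7.1,2) and (11.4,2) .. (12,0);
\draw[orange,thick] (3,0) .. controls (3.6,-2) and (9.4,-2) .. (10,0);
\draw[orange,thick] (9,0) .. controls (9.6,-2) and (14.4,-2) .. (15,0);
\draw[teal,line width=2pt] (5,0)--(6.5,0) (12,0)--(14,0);
\draw[orange,line width=2pt] (1,0)--(3,0) (9,0)--(10,0);
\foreach \p/\n in {0/a_1,5/b_1,6.5/a_3,12/b_3,14/a_5}
  \node[circle,fill,inner sep=1.2pt,label=below:{$\n$}] at (\p,0) {};
\foreach \p/\n in {1/b_0,3/a_2,9/a_4,10/b_2,15/b_4}
  \node[circle,fill,inner sep=1.2pt,label=above:{$\n$}] at (\p,0) {};
\end{tikzpicture}
\caption{A staggered system of four intervals, drawn as arcs, with the links $J_1,\dots,J_4$ in bold. Each colour will give one of the two paths.}
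\label{fig}
\end{figure}

\begin{lemma}\label{lem:links}
The links of an $\ell$-staggered system satisfy $\min J_{i+1}\ge\max J_i+\ell$ for $0\le i\le t$. In particular, any two of them are at distance at least $\ell$.
\end{lemma}

\begin{proof}
By \ref{S1}, both inequalities in \ref{S2} hold for all $i\in[t]$. Hence $\min\{b_0,a_2\}=a_1+\ell$ and $\max\{b_{t-1},a_{t+1}\}=b_t-\ell$, which settles $i=0$ and $i=t$. Now let $1\le i<t$. By \ref{S2} and \ref{S4}, $b_i$ exceeds both $b_{i-1}$ and $a_{i+1}$ by at least $\ell$. So does $a_{i+2}$, because $a_{i+2}\ge a_{i+1}+2\ell\ge b_{i-1}+\ell$. The last step uses \ref{S3} if $i>1$, and $a_2\ge b_0$ if $i=1$.
\end{proof}

\section{Proof of the Main Theorem}

Here again is the statement to be proved.

\begin{restated}
Let $G$ be a graph, let $X,Y\subseteq V(G)$, and let $d\ge1$ be an integer. If no ball $B_G(z,24d)$ with $z\in V(G)$ meets all $X-Y$ paths, then $G$ has two disjoint $X-Y$ paths $P_1,P_2$ with $\dist_G(P_1,P_2)\ge d$.
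\end{restated}

\begin{proof}
To avoid special cases at $X$ and $Y$, we enlarge $G$ to a graph $H$. Add two vertices $x$ and $y$, and join $x$ to each vertex of $X$, and $y$ to each vertex of $Y$, by a path of length $30d$ with new internal vertices. Call these paths \emph{tails}. The hypothesis implies that $G$ has an $X-Y$ path, so there is a shortest path $P=v_0\dots v_n$ from $x$ to $y$ in $H$. We have $n\ge60d$, and $\dist_H(v_a,v_b)=|a-b|$ for all $a,b$.

\begin{claim}\label{cl:avoid}
If $24d<m<n-24d$, then some path from $x$ to $y$ in $H$ avoids $B_H(v_m,24d)$.
\end{claim}

\begin{proof}
Let $z:=v_m$ if $v_m\in V(G)$, and otherwise let $z$ be the end in $G$ of the tail containing $v_m$. The ball $B_H(v_m,24d)$ contains neither $x$ nor $y$, and in $H-\{x,y\}$ the tails are pendant paths. So this ball lies in the union of $B_G(z,24d)$ and the tails that end in $B_G(z,24d)$. Take an $X-Y$ path of $G$ avoiding $B_G(z,24d)$, and extend it by two tails.
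\end{proof}

An edge of $H$ is \emph{heavy} if both its ends lie in $B_H(P,4d)$. A \emph{bridge} is any walk $D$ in $H$ between two vertices $v_a$ and $v_b$ with $b-a\ge8d$; its direction is irrelevant, and it may meet $P$ elsewhere. Its \emph{span} is $[a,b]$, its \emph{core} is the possibly empty interval $[a+12d,b-12d]$, and its \emph{price} is
\[
p(D):=(\text{number of heavy edges of $D$, counted with multiplicity})-6d.
\]
A bridge has length at least $8d$, and its first $4d$ and last $4d$ edges are heavy. Therefore
\begin{equation}\label{eq:price}
p(D)\ge2d\quad\text{for every bridge }D.
\end{equation}
For a finite family $\mathcal D$ of bridges, with repetitions allowed, let $u(\mathcal D)$ be the total length of the part of $[0,n]$ not covered by their cores, and let
\[
\cost(\mathcal D):=\sum_{D\in\mathcal D}p(D)+\frac{u(\mathcal D)}8 .
\]
Costs are non-negative integer multiples of $1/8$, so we can fix a family $\mathcal D$ of minimum cost. The next four claims come from adding, deleting, splitting and uncrossing bridges, in this order.

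\begin{claim}\label{cl:add}
If $\alpha\ge17d$ and $\beta\le n-17d$ are integers and no core of $\mathcal D$ meets $(\alpha,\beta)$, then $\beta-\alpha\le16d$.
\end{claim}

\begin{proof}
Suppose that $\beta\ge\alpha+16d+1$. Then Claim~\ref{cl:avoid} applies to $m:=\alpha+8d$. The path it provides starts in $A:=B_H(v_0Pv_m,4d)$ and finishes in $A':=B_H(v_mPv_n,4d)$, so it contains an $A-A'$ path $Q$. Extend $Q$ by at most $4d$ edges at each end to a walk $D$ from $v_a$ to $v_b$, where $a\le m\le b$. Since $Q$ avoids $B_H(v_m,24d)$, we have $a<m-20d$ and $b>m+20d$. Thus $D$ is a bridge whose core contains $[\alpha,\alpha+16d+1]$.

The length of $Q$ is at least $b-a-8d\ge2$, and its interior avoids $A\cup A'=B_H(P,4d)$. So $Q$ has no heavy edge, and $p(D)\le8d-6d=2d$. Adding $D$ to $\mathcal D$ changes the cost by at most $2d-(16d+1)/8<0$, a contradiction.
\end{proof}

In particular, each of $(17d,34d)$ and $(n-34d,n-17d)$ meets a core of $\mathcal D$. So $\mathcal D$ is non-empty. List its members as $D_1,\dots,D_t$, with spans $[a_i,b_i]$, so that $a_1\le\dots\le a_t$.

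\begin{claim}\label{cl:delete}
The sequence $([a_i,b_i])_{i\in[t]}$ is $8d$-staggered. Moreover, $a_1<22d$ and $b_t>n-22d$.
\end{claim}

\begin{proof}
Let $U_i$ be the set of points that lie in the core of $D_i$ and in no other core of $\mathcal D$. Deleting $D_i$ does not lower the cost, so by \eqref{eq:price} the total length of $U_i$ is at least $16d$. Hence $b_i-a_i\ge40d$, which gives \ref{S1}. Also, no core contains another, so both the $a_i$ and the $b_i$ are strictly increasing. It follows that
\begin{align*}
U_i&\subseteq[a_i+12d,\ a_{i+1}+12d] &&\text{if } i<t,\\
U_i&\subseteq[b_{i-1}-12d,\ b_i-12d] &&\text{if } i>1,\\
U_i&\subseteq[b_{i-1}-12d,\ a_{i+1}+12d] &&\text{if } 1<i<t.
\end{align*}
Each of these intervals therefore has length at least $16d$, which is \ref{S2} and \ref{S3}.

For $i<t$, no core meets $(b_i-12d,\,a_{i+1}+12d)$, and we have $b_i-12d\ge28d$ and $a_{i+1}+12d\le n-28d$. Claim~\ref{cl:add} yields $a_{i+1}-b_i+24d\le16d$, which is \ref{S4}. Finally, $a_1+12d<34d$ and $b_t-12d>n-34d$ by the remark preceding the claim.
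\end{proof}

\begin{claim}\label{cl:split}
If $v_m\in V(P)$ satisfies $|m-a_i|\ge8d$ and $|m-b_i|\ge8d$, then $\dist_H(v_m,D_i)\ge d$.
\end{claim}

\begin{proof}
Suppose that a path $R$ of length less than $d$ joins a vertex $q$ of $D_i$ to $v_m$. Cut $D_i$ at one visit to $q$ and extend both pieces along $R$. This gives a bridge $D$ between $v_{a_i}$ and $v_m$, and a bridge $D'$ between $v_m$ and $v_{b_i}$. Together they use the edges of $D_i$ and two copies of $R$, so
\[
p(D)+p(D')<p(D_i)+2d-6d=p(D_i)-4d.
\]
A point of the core of $D_i$ lies in the core of $D$ if it is at most $m-12d$, and in the core of $D'$ if it is at least $m+12d$. So replacing $D_i$ by $D$ and $D'$ increases $u$ by at most $24d$. The cost changes by less than $-4d+24d/8<0$, a contradiction.
\end{proof}

\begin{claim}\label{cl:uncross}
If $i<j$ and $|a_j-b_i|\ge8d$, then $\dist_H(D_i,D_j)\ge d$.
\end{claim}

\begin{proof}
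Suppose that a path $R$ of length less than $d$ joins $D_i$ to $D_j$. Cut the two walks at the ends of $R$ and reconnect the four pieces using two copies of $R$, so as to obtain a walk $D$ from $v_{a_i}$ to $v_{b_j}$ and a walk $D'$ from $v_{a_j}$ to $v_{b_i}$. Both are bridges, and
\[
p(D)+p(D')<p(D_i)+p(D_j)+2d.
\]
By \eqref{eq:price} we have $p(D')\ge2d$, so $p(D)<p(D_i)+p(D_j)$. The core of $D$ contains the cores of $D_i$ and $D_j$. Hence replacing $D_i$ and $D_j$ by $D$ alone lowers the cost, a contradiction.
\end{proof}

It remains to read off the paths. Let $J_0,\dots,J_{t+1}$ be the links of the system in Claim~\ref{cl:delete}, and let $S_i$ be the subpath of $P$ on the vertices $v_m$ with $m\in J_i$. By Lemma~\ref{lem:links}, the paths $S_0,\dots,S_{t+1}$ are pairwise at distance at least $8d$ in $H$. Each $D_i$ has one end in $S_{i-1}$ and the other in $S_{i+1}$, so the subgraphs
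\[
W_1:=D_1\cup S_2\cup D_3\cup S_4\cup\cdots\qquad\text{and}\qquad W_2:=S_1\cup D_2\cup S_3\cup D_4\cup\cdots,
\]
in which the indices run from $1$ to $t$, are connected (see Figure~\ref{fig}). To see that $\dist_H(W_1,W_2)\ge d$, take one term from each union. There are three possibilities.
\begin{itemize}[itemsep=0pt]
\item The terms are $S_i$ and $S_j$ with $i\ne j$. These are at distance at least $8d$.
\item The terms are $D_i$ and $S_j$ with $j-i$ even. Then $j\notin\{i-1,i+1\}$, so Claim~\ref{cl:split} applies to every vertex of $S_j$.
\item The terms are $D_i$ and $D_j$ with $j-i$ positive and odd. Then $b_i\in J_{i+1}$ and $a_j\in J_{j-1}$ lie in different links, so Claim~\ref{cl:uncross} applies.
\end{itemize}

Each $W_k$ contains $v_{a_1}$ or $v_{a_1+8d}$, and also $v_{b_t}$ or $v_{b_t-8d}$. By Claim~\ref{cl:delete}, it therefore meets both $T_x:=B_H(x,30d-1)$ and $T_y:=B_H(y,30d-1)$, which are the vertex sets of the two components of $H-V(G)$. The interior of a $T_x-T_y$ path in $W_k$ is a path of $G$ from a vertex of $X$ to a vertex of $Y$, and so contains an $X-Y$ path $P_k$. As $G$ is a subgraph of $H$, we obtain $\dist_G(P_1,P_2)\ge\dist_H(W_1,W_2)\ge d$. In particular, $P_1$ and $P_2$ are disjoint.
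\end{proof}

\end{document}
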